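\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\BA}{BA}
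\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The optimal intrinsic exponent]{Intrinsic Diophantine approximation on manifolds: The optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fishman, Kleinbock, Merrill and Simmons bounded the intrinsic Dirichlet exponent of a nondegenerate $k$-dimensional submanifold of $\R^d$ by an explicit constant $c(k,d)$. We lower this constant to $(k+1)/(kn)$, where $n$ is least with $\binom{n+k}{k}\ge d+1$, and show that the new value is attained. In each dimension $k\ge2$ we do this for a set of $d$ of density $1/2$, and for these $d$ the intrinsically badly approximable points have full Hausdorff dimension at the new exponent. For surfaces we determine the largest intrinsic Dirichlet exponent for all sufficiently large $d$. The main step is to show that a manifold which escapes the determinant method is parameterized by forms of degree close to $n$.
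\end{abstract}

\maketitle

\section{Introduction and motivation}

Put $\psi_c(t)=t^{-c}$, and let $H(\pp/q)=q$ be the height of a rational point written in lowest terms. By Dirichlet's theorem, every point of $\R^k$ can be approximated by rationals at the rate $\psi_{1+1/k}$. By a theorem of Schmidt \cite{Schmidt}, the points for which this rate is correct up to a constant form a set of dimension $k$. Intrinsic approximation asks for such results on a manifold, using only the rational points of that manifold.

Let $M\subset\R^d$ be a $C^\infty$ submanifold of dimension $k$. A function $\psi$ is a \emph{Dirichlet function} for $M$ if for each $x\in M$ there are a constant $C_x$ and points $r_i\in M\cap\Q^d$ with $r_i\to x$ and $\|x-r_i\|\le C_x\psi(H(r_i))$. The \emph{intrinsic Dirichlet exponent} $\delta_M$ is the supremum of those $c>0$ for which $\psi_c$ is a Dirichlet function, or $0$ if there are none. Upper bounds for $\delta_M$ come from the set of \emph{badly approximable} points
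\[
\BA_M(\psi)=\{x\in M:\ \exists\,\epsilon>0\ \ \forall\, r\in M\cap\Q^d\quad \|x-r\|\ge\epsilon\psi(H(r))\}.
\]
If $\BA_M(\psi_c)$ is nonempty, then no Dirichlet function is $o(\psi_c)$, and in particular $\delta_M\le c$. Finally, $M$ is \emph{nondegenerate} if at some point the partial derivatives of positive order of a local parameterization span $\R^d$.

Exact exponents are known for several families of manifolds. These include spheres and other quadrics \cite{KM,FKMS2,KS}, certain polynomial graphs \cite{BDL,Tiljeset}, and, for almost every point, flag varieties \cite{Saxce}. The best published bound that we know of for \emph{all} nondegenerate manifolds is the main theorem of Fishman, Kleinbock, Merrill and Simmons.

\begin{theorem}[\cite{FKMS}]\label{thm:FKMS}
Let $1/c(k,d)$ be the least possible average degree of $d+1$ distinct monomials in $k$ variables. Then $\dim\BA_M(\psi_{c(k,d)})=k$ for every nondegenerate $k$-dimensional submanifold $M\subset\R^d$.
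\end{theorem}

They show that $c(k,d)$ is attained by Veronese varieties, which settles the case $k=1$, and by quadric hypersurfaces. They ask for which other pairs $(k,d)$ it is attained. We address the finer problem of finding the constant that should stand in its place.

\begin{notation}\label{not}
Write $[a,b]=\binom{a+b}{a}$. Given $2\le k\le d$, define $n\in\N$ and $\theta\in(0,1]$ by
\[
d+1=[k,n-1]+\theta\,[k-1,n].
\]
Thus $n$ is least with $[k,n]\ge d+1$, and $\theta$ locates $d$ between the ambient dimensions of two consecutive Veronese varieties. Put
\[
c_*=c_*(k,d)=\frac{k+1}{kn}.
\]
\end{notation}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $\theta_0>1/2$. Suppose that $d$ is sufficiently large in terms of $k$ and $\theta_0$, and that $\theta\ge\theta_0$. Then every nondegenerate $k$-dimensional submanifold $M\subset\R^d$ satisfies
\[
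\dim\BA_M(\psi_{c_*(k,d)})=k.
\]
The exponent is optimal: for some such $M$, the function $\psi_{c_*(k,d)}$ is a Dirichlet function.
\end{theorem}

For surfaces, the resulting bound on Dirichlet functions holds with no condition on $\theta$.

\begin{theorem}\label{thm:surfaces}
For all sufficiently large $d$ and every nondegenerate surface $M\subset\R^d$, the set $\BA_M(\psi_{c_*(2,d)})$ is nonempty. Consequently, the largest intrinsic Dirichlet exponent of such a surface is
\[
\max_M\delta_M=\frac{3}{2n},\qquad n=\Big\lceil\frac{\sqrt{8d+9}-3}{2}\Big\rceil .
\]
\end{theorem}

Some remarks on these statements are in order.
\begin{itemize}
\item We have $c_*(k,d)\le c(k,d)$, with equality only when $\theta=1$; see \eqref{compare}.
\item The constant $c(k,d)$ decreases strictly with $d$, whereas $c_*(k,d)$ is a step function. In the range of Theorem \ref{thm:main}, one may lower the ambient dimension of a Veronese variety by about $n^{k-1}/(2(k-1)!)$ without making room for any better approximable manifold.
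\item Letting $\theta_0$ tend to $1/2$, we see that Theorem \ref{thm:main} covers a set of $d$ of natural density $1/2$.
\item Some lower bound on $d$ is needed (Example \ref{ex:small}). We have not made ours explicit.
\end{itemize}

The proof has three parts. First we apply the Simplex Lemma of \cite{FKMS} to polynomials of large degree, as in the determinant method \cite{BP,HB}. This disposes of all manifolds except open pieces of algebraic varieties which have unusually many linear forms for their degree. Next we show that when $\theta\ge\theta_0>1/2$, such a variety is an image of $\PP^k$ under forms of degree $(1+o(1))n$. To do so we read off a family of rational curves from the second term in a lattice point count. Finally, the values of these forms may have large common divisors, which lower heights, and we construct badly approximable points in spite of them. For Theorem \ref{thm:surfaces}, the second part is replaced by a study of real quadratic points.

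We do not prove the conclusion of Theorem \ref{thm:main} for all large $d$. The missing cases would follow from the following form of the upper bound conjectured by Batyrev and Manin \cite{BM}.
\begin{itemize}
\item[(BM$_k$)] Let $X$ be a smooth projective geometrically irreducible $k$-fold over $\Q$, let $L$ be a big and nef divisor, and suppose that $K_X+tL$ is pseudoeffective, where $t>0$. Then for each $t'>t$, some nonempty Zariski open subset of $X$ has $O(T^{t'})$ rational points of $L$-height at most $T$.
\end{itemize}

\begin{proposition}\label{prop:conditional}
If \textup{(BM$_k$)} holds, then the conclusion of Theorem \ref{thm:main} holds for all sufficiently large $d$.
\end{proposition}

\begin{question}
Can this be proved unconditionally?
\end{question}

\noindent{\bf Outline.} Section \ref{sec:examples} gives the extremal examples. Sections \ref{sec:simplex}, \ref{sec:geometry} and \ref{sec:gcd} carry out the three parts of the proof of Theorem \ref{thm:main}, and the last of them also proves Proposition \ref{prop:conditional}. Theorem \ref{thm:surfaces} is proved in Section \ref{sec:surfaces}.

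\begin{convention}
We use $\ll$, $\gg$ and $\asymp$ for estimates up to multiplicative constants. The norm $\|\cdot\|$ is the max norm, and $|u|=\sum_iu_i$. Nested proofs end with $\triangleleft$.
\end{convention}

\begin{convention}
Geometric arguments take place over $\C$. A property holds at a \emph{very general} point if it holds outside a countable union of proper subvarieties. For a divisor $D$ defined over $\Q$, we write $H_D$ for a multiplicative Weil height.
\end{convention}

\section{A discussion of the extremal examples}\label{sec:examples}

\begin{example}[Projected Veronese varieties]\label{ex:veronese}
Choose a set $A\subset\N_0^k$ of $d$ exponents with $0<|\alpha|\le n$, including those with $|\alpha|=1$. Let $M$ be the image of
\[
\Psi:\R^k\to\R^d,\qquad \Psi(t)=(t^\alpha)_{\alpha\in A}.
\]
This is a polynomial graph that lies in no hyperplane, so it is nondegenerate. For $r\in\Q^k$ we have $H(\Psi(r))\le H(r)^n$. Dirichlet's theorem in $\R^k$ therefore shows that $\psi_{c_*}$ is a Dirichlet function for $M$.
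\end{example}

This proves the optimality assertions in Theorems \ref{thm:main} and \ref{thm:surfaces}.

We next compare the two constants. The monomials of degree less than $n$ have average degree $k(n-1)/(k+1)$. Adjoining $\theta[k-1,n]$ monomials of degree $n$ gives
\begin{equation}\label{compare}
\frac1{c(k,d)}=\frac{k}{k+1}\Big(n-1+\frac{\theta(n+k)}{n+\theta k}\Big),
\qquad\text{whereas}\qquad
\frac1{c_*(k,d)}=\frac{k}{k+1}\,n .
\end{equation}

\begin{example}\label{ex:small}
If $d=k+1$, then $n=2$ and $c_*<1$. But $\psi_1$ is a Dirichlet function for the unit sphere \cite{KM}. So our theorems fail for small $d$.
\end{example}

\section{The simplex lemma in large degree}\label{sec:simplex}

We first reduce to algebraic varieties.

\begin{definition}
A \emph{model} of $M$ is a triple $(X,L,U)$ with the following properties.
\begin{itemize}
\item $X$ is a smooth projective geometrically irreducible $k$-fold over $\Q$.
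\item $L=\phi^*\mathcal O(1)$, where $\phi:X\to\PP^d$ is a morphism over $\Q$, birational onto an image that lies in no hyperplane.
\item $U\subset X(\R)$ is a nonempty open set in which rational points are dense. It lies in the locus where $\phi$ is an isomorphism onto its image, and $\phi(U)$ is a bounded open subset of $M$.
\end{itemize}
\end{definition}

We identify $U$ with $\phi(U)$. Then $H\asymp H_L$ on $U$. Note that $L$ is big and base point free, and that $h^0(L)\ge d+1$. Note also that whether $x\in\BA_M(\psi_c)$ depends only on the rational points near $x$.

\begin{lemma}\label{lem:model}
If a nondegenerate $M$ has no model, then $\dim\BA_M(\psi_c)=k$ for every $c>0$.
\end{lemma}

\begin{proof}
An open subset of $M$ with no rational points lies in $\BA_M(\psi_c)$. So we may assume that rational points are dense in $M$. Among the nonempty bounded open sets of nondegenerate points, choose $U$ whose Zariski closure $Y$ is minimal. Every nonempty open subset of $U$ is then Zariski dense in $Y$. Hence $Y$ is geometrically irreducible. It is defined over $\Q$, being the closure of a set of rational points, and it lies in no hyperplane. If $\dim Y=k$, then resolving $Y$ and shrinking $U$ gives a model. So $\dim Y>k$.

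Choose monomials, among them $1,x_1,\dots,x_d$, which form a basis of the polynomial functions of degree at most $m$ on $Y$. Their number is $h\gg m^{k+1}$. The nonconstant ones embed $U$ as a manifold $U'\subset\R^{h-1}$, no open subset of which lies in a hyperplane.

The manifold $U'$ is nondegenerate. Indeed, choose a point and an order $j$ for which the span of the derivatives of orders $1,\dots,j$ has the largest possible dimension. Near that point this span has constant dimension and is stable under differentiation. It is thus a constant subspace, and a translate of it contains an open piece of $U'$. So it is all of $\R^{h-1}$.

The embedding raises heights at most to the power $m$. Applying Theorem \ref{thm:FKMS} to $U'$, we get $\dim\BA_M(\psi_c)=k$ whenever $c\ge m\,c(k,h-1)$. Since $m\,c(k,h-1)\ll mh^{-1/k}\to0$, the lemma follows.
\end{proof}

We shall use Newton--Okounkov bodies \cite{KK,LM}. Let $D$ be a big divisor on a smooth projective $k$-fold. Fix rational functions that are local coordinates at a point $y$, and fix a monomial order on $\N_0^k$. Let $\Gamma_m$ be the set of least exponents in the Taylor series of the nonzero sections of $mD$. Then $\#\Gamma_m=h^0(mD)$, and the closure $\Delta(D)$ of $\bigcup_m\Gamma_m/m$ is a convex body with
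\[
\vol\Delta(D)=\vol(D)/k!,\qquad \Delta(D_1)+\Delta(D_2)\subset\Delta(D_1+D_2).
\]
Here $\vol(D)=\lim k!\,h^0(mD)/m^k$, which equals $D^k$ if $D$ is nef.

We also need Davenport's estimate \cite{Davenport}. If $\Omega$ is a compact convex subset of a box with sides $b_1,\dots,b_k$, then
\begin{equation}\label{davenport}
\big|\#(\Omega\cap\Z^k)-\vol\Omega\big|\ll_k\sum_i\prod_{l\ne i}(1+b_l).
\end{equation}

Now take $y$ very general, and take an order which compares total degrees first. Define $\beta(D)$ to be the mean of $|u|$ over $\Delta(D)$. The set $\Gamma_m$ contains all but $o(m^k)$ lattice points of $m\Delta(D)$. Hence
\[
\beta(D)=\lim_{m\to\infty}\frac{\nu_m}{m\,h^0(mD)},\qquad \nu_m=\sum_{u\in\Gamma_m}|u|.
\]
The number $\nu_m$ is the sum of the vanishing orders of a basis adapted to $y$, so $\beta(D)$ does not depend on our choices. It extends to $\Q$-divisors by homogeneity. This is the constant of McKinnon and Roth \cite{MR} at a very general point; it also arises in Salberger's form of the determinant method. Among subsets of $\R_{\ge0}^k$ of given volume, a simplex $\{|u|\le a\}$ minimizes the mean of $|u|$, uniquely up to null sets. Therefore
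\begin{equation}\label{betavol}
\beta(D)\ge\frac{k}{k+1}\vol(D)^{1/k}.
\end{equation}

\begin{lemma}\label{lem:simplex}
Let $(X,L,U)$ be a model, let $D$ be a big $\Q$-divisor on $X$ defined over $\Q$, and let $0<b<\beta(D)$. Then for almost every $x\in U$, all rational points $r$ close enough to $x$ satisfy
\[
H_D(r)\ge\dist(x,r)^{-b}.
\]
\end{lemma}

\begin{proof}
Choose $m$ and $b'$ with $b<b'<\nu_m/(mh)$, where $h=h^0(mD)$. Let $\sigma_1,\dots,\sigma_h$ be a basis of $H^0(mD)$ over $\Q$, and put $f_i=\sigma_i/\sigma_1$. It suffices to work in a compact ball on which $\sigma_1\ne0$ and on which $k$ of the coordinates of $\R^d$ form a chart. For rational $r$ in this ball, the numbers $f_i(r)$ have a common denominator $\ll H_D(r)^m$.

Let $\delta$ be small, and put $\rho=\delta^{b/b'}$. Let $r_1,\dots,r_h$ be rational points in a ball of radius $O(\rho)$, with $H_D(r_l)\le(2/\delta)^b$. After an orthogonal change of basis, the vanishing orders of the $f_i$ at the center of this ball are at least the generic ones. Taylor's theorem then gives $|\det(f_i(r_l))|\ll\rho^{\nu_m}$. If this determinant is nonzero, its absolute value is $\gg\delta^{bmh}$. These bounds are incompatible for small $\delta$. So all such points of the ball lie on a single member of $|mD|$.

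In the chart, this member lies in an algebraic hypersurface of bounded degree. Its $O(\delta)$-neighborhood meets the ball in measure $O(\delta\rho^{k-1})$, by \cite{Wongkew}. Now sum over $O(\rho^{-k})$ balls. The points $x$ for which some $r$ with $\delta/2<\dist(x,r)\le\delta$ violates the conclusion form a set of measure $O(\delta^{1-b/b'})$. The Borel--Cantelli lemma, applied with $\delta=2^{-i}$, completes the proof.
\end{proof}

Taking $D=L$ and $b=1/c_*$, we obtain the following.

\begin{corollary}\label{cor:reduction}
If $M$ is nondegenerate and $\dim\BA_M(\psi_{c_*})<k$, then $M$ has a model with
\begin{equation}\label{critical}
\beta(L)\le\frac{kn}{k+1}.
\end{equation}
\end{corollary}

\begin{remark}
Strict inequality can occur here. In Example \ref{ex:veronese}, omit only the monomial $t_1^n$, with $n>k+1$. Then $\Delta(L)$ is the simplex $\{|u|\le n\}$ with the corner $u_1>n-1$ removed, and $\beta(L)<kn/(k+1)$. So Lemma \ref{lem:simplex} for $L$ does not reach the exponent $c_*$ even when $\theta$ is very close to $1$.
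\end{remark}

\section{Critical models and their rational curves}\label{sec:geometry}

Call a model \emph{critical} if it satisfies \eqref{critical}. In this section $(X,L,U)$ is a critical model. Implied constants depend only on $k$, and lower bounds for $n$ never depend on the model.

We first show that $\Delta(L)$ is nearly a simplex. For the link between simplices and jets, compare \cite{KL}.

\begin{lemma}\label{lem:shape}
Fix $0<\eta<1$. If $n$ is large, then the following hold.
\begin{itemize}
\item[(i)] $(1-\eta)^kn^k\le L^k\le n^k$.
\item[(ii)] At a very general point, each nonzero section of $mL$ has order at most $kmn$.
\item[(iii)] For some $m$ and some $p\ge(1-\eta)mn$, the system $|mL|$ separates $p$-jets at all points of a nonempty Zariski open set. For each $x$ in this set and each irreducible curve $C$ through $x$,
\begin{equation}\label{seshadri}
L\cdot C\ge(1-\eta)\,n\,\mult_xC.
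\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from \eqref{betavol}. A nonnegative affine function on a convex body in $\R^k$ is at most $k+1$ times its mean. Hence $|u|\le kn$ on $\Delta=\Delta(L)$, which is (ii). The body $\Delta$ contains at least $h^0(L)>n^k/k!$ lattice points. By \eqref{davenport}, $\vol(\Delta/n)\ge1/k!-O(1/n)$, which completes (i).

Any Hausdorff limit of bodies $\Delta/n$, as $n\to\infty$, has volume at least $1/k!$, and the mean of $|u|$ over it is at most $k/(k+1)$. It is therefore the standard simplex. By compactness, for large $n$ there are $m_0$ and an integer $\ell\ge(1-\eta/2)m_0n$ such that for each $i$ some $u\in\Gamma_{m_0}$ has $u_i\ge\ell$.

Each $\Gamma_m$ is closed under decreasing a coordinate. To see this, write a basis of $H^0(mL)$ as a vector $f$ of rational functions. At a very general point, $u\notin\Gamma_m$ means that $\partial^uf$ is a $\C(X)$-linear combination of the $\partial^vf$ with $v$ preceding $u$. Differentiating this relation shows that $u+\mathbf e_i\notin\Gamma_m$.

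It follows that $\ell\mathbf e_i\in\Gamma_{m_0}$ for all $i$. For each $a\in\N$, the set $\Gamma_{(a+k)m_0}$ then contains every $u$ with $|u|\le a\ell$. Taking $a$ large gives the jet separation in (iii), and jet separation is an open condition. Finally, take a section whose initial form at $x$ is the $p$th power of a general linear form. It does not vanish identically on $C$, so $mL\cdot C\ge p\mult_xC$.
\end{proof}

The next proposition is the central step. Its proof finds rational curves that behave like the lines of $\PP^k$.

\begin{proposition}\label{prop:lines}
Fix $\theta_0>1/2$ and $\epsilon>0$. If $\theta\ge\theta_0$ and $n$ is large, then $K_X+\frac{k+1-\epsilon}{n}L$ is not pseudoeffective.
\end{proposition}

\begin{proof}
Let $\eta$ be small in terms of $k,\theta_0,\epsilon$, put $\xi=\eta^{1/k}$, and let $n$ be large in terms of $\eta$. Let $\widetilde X$ be the blowup of $X$ at a very general point, with exceptional divisor $E$. Put
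\[
j=\lfloor(1-2\eta)n\rfloor,\qquad N=L-jE,\qquad s=2(N^k)^{1/k}.
\]
By Lemma \ref{lem:shape}, $N$ is nef and $N^k=L^k-j^k\asymp\eta n^k$. In particular $s\asymp\xi n$. Vanishing to order $j$ at a point imposes at most $[k,j-1]$ conditions, and $[k,n-1]-[k,j-1]\ge(n^k-j^k)/k!$. Therefore
\begin{equation}\label{excess}
h^0(N)\ge\frac{N^k}{k!}+\theta_0\frac{n^{k-1}}{(k-1)!}.
\end{equation}

We first show that this excess of sections forces a fibration. The passage from curves of small Seshadri ratio to a fibration follows an idea of Nakamaye and of Hwang and Keum \cite{HK}.

\begin{claim}\label{claim:fibration}
There are a birational morphism $X'\to\widetilde X$, with $X'$ smooth and projective, and a morphism $X'\to Z$ whose general fiber is an irreducible curve $C$ with $N\cdot C\le s$.
\end{claim}

\begin{subproof}
Call an irreducible curve $C\ni y$ \emph{short at $y$} if $N\cdot C\le s\mult_yC$. Every point has a short curve. Otherwise $N-sE_y$ would be nef on the blowup at $y$, although its top self-intersection $N^k-s^k$ is negative.

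We assert that there is a set $S$, the complement of countably many proper subvarieties, with the following property. If $y\in S$, if $C$ is short at $y$, and if $0\ne\sigma\in H^0(mN)$, then
\begin{equation}\label{propagate}
\ord_z\sigma\ge\ord_y\sigma-ms\qquad\text{for all }z\in C.
\end{equation}
Indeed, the pairs $(C,y)$ with $C$ short at $y$ form countably many families $(C_t,y_t)_{t\in T}$, with $T$ smooth, affine and irreducible. For very general $y$, only families with $t\mapsto y_t$ dominant occur. Moreover, the spaces of sections of $mN$ vanishing to a given order form vector bundles near $y$. After shrinking $T$, we can thus extend $\sigma$ to a family $\sigma_t$ with $\ord_{y_t}\sigma_t\ge a:=\ord_y\sigma$. Let $b$ be the order of $\sigma_t$ along $C_t$ for general $t$.

The curves $C_t$ cover a dense subset of $\widetilde X$. In this situation the differentiation lemma of Ein, K\"uchle and Lazarsfeld \cite[Lemma 2.1 and Proposition 2.3]{EKL} gives, for general $t$, a section of $mN$ which has order at least $a-b$ at $y_t$ and does not vanish identically on $C_t$. Intersecting its divisor with $C_t$ gives $a-b\le ms$. Now \eqref{propagate} follows by semicontinuity. We also require that Lemma \ref{lem:shape}(ii) hold at the points of $S$.

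Fix $y\in S$, and consider the Zariski closed set
\[
B=\{z:\ \ord_z\sigma\ge\ord_y\sigma-2ms\ \text{ for all $m$ and all }0\neq\sigma\in H^0(mN)\}.
\]
Suppose that $\dim_yB\ge2$. Choose coordinates at $y$ so that the tangent cone of $B$ contains $\mathbf e_1$ and $\mathbf e_2$. If $\sigma$ has order $a$ at $y$, then its derivatives of order less than $a-2ms$ vanish on $B$. Hence the same derivatives of its initial form vanish at $\mathbf e_1$ and $\mathbf e_2$. Every exponent $u$ of the initial form therefore has $u_1,u_2\le2ms$. For an order which compares degrees first, we get
\[
\Delta(N)\subset[0,2s]^2\times[0,kn]^{k-2}.
\]
By \eqref{davenport}, $h^0(N)\le N^k/k!+O(\xi n^{k-1})$. This contradicts \eqref{excess}, so $\dim_yB\le1$.

Let $C$ be short at $y$. By \eqref{propagate}, $B$ contains $C$, and also every curve which is short at a point of $C\cap S$. By the last paragraph, $C$ is a component of $B$. So for a very general $z\in C$, any curve which is short at $z$ equals $C$. Such a curve exists and $z$ is a smooth point of $C$, so $N\cdot C\le s$.

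Thus curves of $N$-degree at most $s$ cover $S$. By countability, some irreducible family of distinct such curves dominates $\widetilde X$. If its evaluation map were not birational, every point of some dense open set would lie on two members. Both would be short at that point, contrary to the uniqueness just proved. So the evaluation map is birational, and we resolve the total space of the family.
\end{subproof}

Pull back $L$, $N$ and $E$ to $X'$. Take a very general $y\in X'$, and let $C$ be the smooth fiber through it. Use local coordinates $z_1,\dots,z_{k-1},w$ at $y$, where the $z_i$ come from $Z$. Order monomials first by their $z$-part, in degree-lexicographic order, and then by the exponent of $w$. From now on, all bodies refer to this order.

Let $D$ be big and $u\in\N_0^{k-1}$. Consider the sections of $D$ in which no $z$-monomial before $z^u$ occurs. Their coefficients of $z^u$ form a subspace $W_u(D)\subset H^0(C,D|_C)$, because the $z_i$ trivialize the conormal bundle of $C$. We have $h^0(D)=\sum_u\dim W_u(D)$. Let $\lambda_D(u)$ be the length of the slice of $\Delta(D)$ above $u$.

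\begin{claim}\label{claim:slice}
If $W_u(D)\neq0$ and its moving part has degree $e$, then $\lambda_D(u)\ge e$.
\end{claim}

\begin{subproof}
Assume $e\ge1$. Choose sections $\sigma_0,\sigma_1$ with leading $z$-monomial $z^u$, such that the ratio $f\in\C(C)$ of their leading coefficients has degree $e$. Lift a basis of $\C(C)$ over $\C(f)$ to rational functions $f_1,\dots,f_e$ on $X'$. As $D$ is big, there are $m_0$ and a nonzero $\sigma\in H^0(m_0D)$ such that all $f_i\sigma$ are regular. The $e(m+1)$ sections
\[
f_i\,\sigma\,\sigma_0^a\sigma_1^{m-a}\qquad(1\le i\le e,\ 0\le a\le m)
\]
have the same leading $z$-exponent $u_0+mu$, and their leading coefficients are linearly independent. So the slice above $(u_0+mu)/(m_0+m)$ has length at least $(e(m+1)-1)/(m_0+m)$. Let $m\to\infty$, and use the compactness of $\Delta(D)$.
\end{subproof}

Write $\lambda=\lambda_N$ and $W_u=W_u(N)$, and let $\Delta_0\subset\R^{k-1}$ be the projection of $\Delta(N)$. Lemma \ref{lem:shape}(ii) gives $\Delta_0\subset[0,kn]^{k-1}$. The function $\lambda$ is concave on $\Delta_0$, and $\lambda\le N\cdot C\le s$. Apply \eqref{davenport} to the sets $\{\lambda\ge t\}$ and integrate over $t\in[0,s]$. This gives $\sum_u\lambda(u)=N^k/k!+O(sn^{k-2})$. Together with \eqref{excess}, it yields
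\begin{equation}\label{columns}
\sum_{u\in\Delta_0\cap\Z^{k-1}}\big(\dim W_u-\lambda(u)\big)\ge(\theta_0-O(\xi))\frac{n^{k-1}}{(k-1)!}.
\end{equation}
Each summand is at most $1$, by Claim \ref{claim:slice}. Hence
\begin{equation}\label{base}
(k-1)!\,\vol\Delta_0\ge(\theta_0-O(\xi))\,n^{k-1}.
\end{equation}

\emph{The curve $C$ is rational.} On a curve of positive genus, a line bundle of degree $e\ge1$ has at most $e$ independent sections. So if $C$ had positive genus, Claim \ref{claim:slice} would make every summand with $\lambda(u)\ge1$ nonpositive. Now $\max\lambda\ge\vol\Delta(N)/\vol\Delta_0\gg\eta n$. By concavity, $\{\lambda\ge1\}$ contains a homothetic copy of $\Delta_0$ with ratio $1-O(1/(\eta n))$. By \eqref{davenport}, only $O(n^{k-2}/\eta)$ lattice points of $\Delta_0$ have $\lambda(u)<1$. This contradicts \eqref{columns} for large $n$.

\emph{We have $E\cdot C=1$.} Put $a=\lceil\eta^{-1/2}\rceil$ and $D=aN+L$. As $L$ is base point free, Claim \ref{claim:slice} shows that $\Delta(L)$ contains a vertical segment of length $L\cdot C$. Since $\Delta(D)\supset a\Delta(N)+\Delta(L)$, we get
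\[
k!\,a^{k-1}(\vol\Delta_0)\,(L\cdot C)\le D^k\le(a+1)^kn^k-a^kj^k\le k(a+1)^{k-1}(1+3a\eta)\,n^k .
\]
By \eqref{base}, and because $\theta_0>1/2$,
\[
L\cdot C\le\big(1/\theta_0+O(\xi)\big)n<2j.
\]
On the other hand, $L\cdot C=N\cdot C+jE\cdot C$ with $0\le N\cdot C\le s$, and $L\cdot C>s$ by \eqref{seshadri}. So $E\cdot C=1$ and $L\cdot C\le n+s$.

Finally, $K_{X'}\cdot C=-2$, and $K_{X'}-K_X-(k-1)E$ is effective. Since $C$ is a general fiber, it follows that $K_X\cdot C\le-(k+1)$. For small $\eta$, the divisor in the proposition thus has negative degree on $C$. As $C$ moves in a covering family, this divisor is not pseudoeffective.
\end{proof}

\begin{remark}
Proposition \ref{prop:lines} fails for $\theta_0=1/2$. Let $X$ be a quartic del Pezzo surface, embedded by $L=-mK_X$. Then $h^0(L)=2m^2+2m+1$, so $n=2m$ and $\theta=(m+1)/(2m+1)$. The divisor $L-nE$ is nef of square zero, which gives $\beta(L)=2n/3$. But $K_X+\frac2nL=0$.
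\end{remark}

To identify $X$ we use two published results.
\begin{itemize}
\item[(A)] (\cite[Corollary 1.3.3]{BCHM}; see \cite{Prokhorov} for nonclosed fields.) Let $(X,\Theta)$ be a projective $\Q$-factorial klt pair over $\Q$, with $K_X+\Theta$ not pseudoeffective. Then there are a birational contraction $X\dashrightarrow Y$, with $Y$ being $\Q$-factorial and klt, and a fibration $Y\to Z$ of relative Picard number one, such that $\dim Z<\dim Y$ and $-(K_Y+\Theta_Y)$ is relatively ample.
\item[(B)] (Liu and Zhuang \cite[Theorem 2]{LZ}.) Let $V$ be a complex projective klt variety with $-K_V$ ample. If the Seshadri constant $\inf_{C\ni x}(-K_V\cdot C)/\mult_xC$ exceeds $\dim V$ at some smooth point $x$, then $V$ is a projective space.
\end{itemize}

\begin{lemma}\label{lem:projective}
Fix a rational $0<\epsilon<1/2$, and put $t=(k+1-\epsilon)/n$. Suppose that $n$ is large and that $K_X+tL$ is not pseudoeffective. Then $X$ is birational over $\Q$ to $\PP^k$, in such a way that $\phi$ is given by forms $F_0,\dots,F_d$ with no common factor, of a degree $e$ satisfying $n\le e<(k+1)/t$.
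\end{lemma}

\begin{proof}
Apply (A), taking $\Theta$ to be $t$ times a smooth member of $|L|$. Let $L_Y$ be the pushforward of $L$. Let $V$ be a general fiber of $Y\to Z$, and let $x$ be a general point of $V$.

Sections of $mL$ give sections of $mL_Y$. So the jet separation in Lemma \ref{lem:shape}(iii), and with it \eqref{seshadri}, holds for $L_Y$ at $x$. For every curve $C\subset V$ through $x$, we obtain
\[
-K_V\cdot C>tL_Y\cdot C\ge(k+1-\epsilon)(1-\eta)\mult_xC.
\]
We choose $\eta$ so that $(k+1-\epsilon)(1-\eta)>k$. Since the relative Picard number is one, $-K_V$ is ample. By (B), $V$ is a projective space. Its Seshadri constant is then $\dim V+1$, and this exceeds $k$. Hence $\dim V=k$, and $Y$ is a form of $\PP^k$. It has rational points, so $Y\cong\PP^k$ over $\Q$.

The divisor $-(K_Y+tL_Y)$ is ample, so $L_Y$ has degree less than $(k+1)/t$. The coordinates of $\phi$ become sections of $L_Y$, and removing a common factor can only lower their degree. They are linearly independent and $d+1>[k,n-1]$, so $e\ge n$.
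\end{proof}

\section{Common divisors and badly approximable points}\label{sec:gcd}

Let $F_0,\dots,F_d\in\Z[v_0,\dots,v_k]$ be forms of degree $e$ with no common factor. In this section implied constants may depend on these forms. For a primitive integer vector $\vv$ which is not a common zero, put
\[
g(\vv)=\gcd\big(F_0(\vv),\dots,F_d(\vv)\big).
\]
For $g\in\N$, let $\varpi(g)$ be the proportion of vectors in $(\Z/g\Z)^{k+1}$ which are primitive and are zeros of all the $F_l$.

Say that the forms have \emph{contact at most $s$} if the derivatives $\partial_0^iF_l$, for $0\le i\le s$ and $0\le l\le d$, have no common zero in $\PP^k(\C)$. The $F_l$ are coprime in $\Q(v_1,\dots,v_k)[v_0]$. So the ideal which they generate over $\Z$ contains a nonzero form $R(v_1,\dots,v_k)$. We fix one.

The following lemma is a version of the sieve of Ekedahl \cite{Ekedahl} that keeps track of prime powers.

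\begin{lemma}\label{lem:gcd}
Suppose that the forms have contact at most $s$, where $s\ge1$.
\begin{itemize}
\item[(i)] $\sum_g\varpi(g)g^b<\infty$ for every $b<1/(2s)$.
\item[(ii)] For $T,G\ge1$, the number of primitive $\vv$ with $\|\vv\|\le T$, $R(\vv)\ne0$ and $g(\vv)\ge G$ is $\ll_\epsilon T^{k+\epsilon}(1+TG^{-1/s})$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Nullstellensatz there is an integer $A\ge1$ with the following property. For every prime $p$ and every primitive $\vv\in\Z_p^{k+1}$, we have $|\partial_0^iF_l(\vv)/i!|_p\ge|A|_p$ for some $i\le s$ and some $l$.

Fix $v_1,\dots,v_k\in\Z_p$. Suppose that $\vv$ is primitive, that $p^a$ divides all $F_l(\vv)$, and that $p^a\nmid A$. Then $i\ge1$ above. The Newton polygon at $v_0$ of the nonzero polynomial $F_l(\,\cdot\,,v_1,\dots,v_k)$ shows that it has a root $\zeta\in\overline{\Q}_p$ with
\[
|v_0-\zeta|_p\le(p^{-a}/|A|_p)^{1/s}.
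\]
So the possible $v_0$ lie in at most $e(d+1)$ discs of this radius. The same is trivially true if $p^a\mid A$.

It follows that $\varpi(p^a)\ll p^{-a/s}$. The common zero locus has codimension at least two, so also $\varpi(p^a)\le\varpi(p)\ll p^{-2}$. For $0\le b<1/(2s)$, these bounds give $\sum_{a\ge1}\varpi(p^a)p^{ab}\ll p^{-2+2sb}$. Since $\varpi$ is multiplicative, (i) follows.

For (ii), fix the integers $v_1,\dots,v_k$. Since $g=g(\vv)$ divides $R(\vv)\ne0$, it has $O(T^\epsilon)$ possible values. For each of them, the discs above confine $v_0$ to $O(T^\epsilon)$ classes modulo an integer of size at least $(g/A)^{1/s}$.
\end{proof}

\begin{proposition}\label{prop:cantor}
Suppose that a model of $M$ is birational over $\Q$ to $\PP^k$, with $\phi$ given by the forms $F_0,\dots,F_d$. Put $s=\lfloor e/(4k+4)\rfloor$. If $s\ge1$ and
\begin{equation}\label{codim}
(k+1)\big([k,e]-d-1\big)<[k,s],
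\end{equation}
then $\dim\BA_M(\psi_{(k+1)/(ke)})=k$.
\end{proposition}

We use a Cantor construction in the manner of Badziahin and Velani \cite{BV}. A rational point with common divisor $g$ will be accounted for about $\log g$ generations before it is removed.

\begin{proof}
By \eqref{codim} and linear algebra, there is a nonzero form $P$ of degree $s$ such that $Pv_0^{e-s},\dots,Pv_k^{e-s}$ all lie in the span of the $F_l$. After scaling $P$, they are integer combinations of the $F_l$. Then $g(\vv)$ divides $P(\vv)$. Make a unimodular change of variables so that $P(1,0,\dots,0)\ne0$. Then $P$ vanishes to order at most $s$ in the direction of $v_0$ at every point. So the forms have contact at most $s$.

Write rational points of $\R^k$ as $r=\pp/q$, with $\vv=(q,\pp)$ primitive, and put $g(r)=g(\vv)$. A cube of \emph{level} $t$ is a closed dyadic cube of side $2^{-t}$. Choose a cube $I_0$, of level $t_0\ge0$, such that $F_0PR$ has no zero on the concentric cube $3I_0$. We also require the birational map to $X$ to be an isomorphism near $3I_0$, carrying it into $U$. For $r\in3I_0$,
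\begin{equation}\label{height}
H(\phi(r))\asymp q^e/g(r),\qquad g(r)\ll q^s.
\end{equation}

Put $\kappa=1+1/k$, fix $0<\gamma<1/(8s)$, and let $\tau>0$ be small. No implied constant below depends on $\tau$. Define
\[
\varrho(r)=\tau\Big(\frac{g(r)^{1/e}}{q}\Big)^{\kappa},\qquad
\mathcal B=\{x\in I_0:\ \|x-r\|\ge\varrho(r)\ \text{ for all }r\in3I_0\cap\Q^k\}.
\]
By \eqref{height}, $\phi(\mathcal B)\subset\BA_M(\psi_{\kappa/e})$. It therefore suffices to show that $\dim\mathcal B\ge k-\gamma$ for small $\tau$.

Suppose not. Then there is a family $\mathcal J$ of cubes of levels greater than $t_0$ with two properties. It has at most $\tau2^{(k-\gamma)t}$ members of level $t$. And for each $x\in\mathcal B$, there is a level at which all cubes containing $x$ belong to $\mathcal J$.

Say that $r\in3I_0$ has level $t$ if $2^{-t}\le\varrho(r)<2^{1-t}$. Since $\varrho(r)\ll\tau$, all these levels exceed $t_0$. If $r$ has level $t$, then
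\begin{equation}\label{qbound}
q\le g(r)^{1/e}Q_t,\qquad\text{where } Q_t=(\tau2^t)^{1/\kappa}.
\end{equation}
Declare that $I_0$ \emph{survives}. A cube of level $t>t_0$ survives if its parent survives, it is not in $\mathcal J$, and it meets no ball $B(r,\varrho(r))$ with $r$ of level $t$. Each such ball meets $O(1)$ cubes of level $t$.

We shall show that there are survivors at every level. There is then an infinite chain of survivors. Its common point lies in $\mathcal B$, so some cube of the chain lies in $\mathcal J$, which is a contradiction.

For $g\in\N$, let $\ell(g)$ be the least integer $\ell$ with $2^{\ell/\kappa}\ge g\tau^{-k}$.

\begin{claim}\label{claim:local}
Let $I$ be a survivor of level $u=t-\ell(g)\ge t_0$. The number of $r$ of level $t$ with $g(r)=g$ whose balls meet $I$ is
\[
\ll\tau^k\,\varpi(g)\,g^{1/(4s)}\,2^{k\ell(g)}.
\]
\end{claim}

\begin{subproof}
Fix $x\in I$, and consider the symmetric convex body
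\[
\Omega=\{(q,\pp)\in\R^{k+1}:\ |q|\le Q_u,\ \|qx-\pp\|\le2^{-u}Q_u\},\qquad\vol\Omega=2^{k+1}\tau^k.
\]
Let $\pp/q$ be reduced, with $1\le q<Q_u$. It either lies outside $3I_0$ or has level at most $u$. In both cases
\[
\|x-\pp/q\|\ge\tau q^{-\kappa}=2^{-u}(Q_u/q)^\kappa\ge2^{-u}Q_u/q.
\]
Also $2^{-u}Q_u\le1$. So the interior of $\Omega$ contains no nonzero integer vector. By Minkowski's second theorem, the last successive minimum of $\Omega$ is at most $\tau^{-k}$. For $T\ge g\tau^{-k}$, each residue class modulo $g$ therefore has $O(\tau^k(T/g)^{k+1})$ points in $T\Omega$.

The points to be counted satisfy \eqref{qbound} and $\|x-r\|\le2^{1-u}$. So their vectors lie in $T\Omega$, with $T=2g^{1/e}2^{\ell(g)/\kappa}$. These vectors occupy at most $\varpi(g)g^{k+1}$ residue classes. Since $(k+1)/e\le1/(4s)$, the claim follows.
\end{subproof}

\begin{claim}\label{claim:global}
The number of $r$ of level $t$ with $t-\ell(g(r))<t_0$ is $\ll\tau^{1/2}2^{(k-\gamma)t}$.
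\end{claim}

\begin{subproof}
Put $Y=2^{t/\kappa}$, so that $Q_t=\tau^{1/\kappa}Y$. These $r$ have $g(r)\gg\tau^kY$. By \eqref{height} and \eqref{qbound}, they also have $q\ll Q_t^{e/(e-s)}$, and hence $q^k\ll Q_t^{k+1/4}$.

Divide the values of $g(r)$ into $O(t)$ ranges $[G,2G)$. In each range apply Lemma \ref{lem:gcd}(ii), with $T\asymp\min(G^{1/e}Q_t,\,Q_t^{e/(e-s)})$. Since $(k+1)/e-1/s\le-3/(4s)$, the total is
\[
\ll_\epsilon Y^\epsilon\Big(Q_t^{k+1/4}+Q_t^{k+1}(\tau^kY)^{-3/(4s)}\Big)\ll\tau^{1/2}\,Y^{k+1-3/(4s)+\epsilon}.
\]
With $\epsilon=1/(4s)$, the power of $Y$ on the right is at most $2^{(k-\gamma)t}$.
\end{subproof}

Let $S_t$ be the number of survivors of level $t$. We prove by induction that $S_t\ge2^{k-\gamma}S_{t-1}$. If this holds at all levels below $t$, then
\[
S_{t-\ell}\ll2^{-(k-\gamma)\ell}S_{t-1}\quad(1\le\ell\le t-t_0),\qquad 2^{(k-\gamma)t}\ll S_{t-1}.
\]
By the two claims and the bound for $\mathcal J$, the number of children of survivors removed at level $t$ is
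\[
\ll S_{t-1}\Big(\tau^{1/2}+\tau^k\sum_g\varpi(g)g^{1/(4s)}2^{\gamma\ell(g)}\Big)
\ll S_{t-1}\Big(\tau^{1/2}+\tau^{k(1-\kappa\gamma)}\sum_g\varpi(g)g^{1/(4s)+\kappa\gamma}\Big).
\]
The last series converges by Lemma \ref{lem:gcd}(i). Thus $S_t\ge(2^k-O(\tau^{1/2}))S_{t-1}$, which completes the induction when $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:reduction}, we may assume that $M$ has a critical model. Fix a small rational $\epsilon>0$, depending only on $k$. Proposition \ref{prop:lines} and Lemma \ref{lem:projective} give a parameterization by forms of degree $e$, with $n\le e\le(1+O_k(\epsilon))n$. For large $n$, the left side of \eqref{codim} is $O_k(\epsilon n^k)$, and the right side is $\gg_kn^k$. So Proposition \ref{prop:cantor} applies. Since $e\ge n$, we have $\BA_M(\psi_{(k+1)/(ke)})\subset\BA_M(\psi_{c_*})$. Optimality was shown in Example \ref{ex:veronese}.
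\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conditional}]
Take a critical model and the same $\epsilon$, and put $t=(k+1-\epsilon)/n$. If $K_X+tL$ is not pseudoeffective, the preceding proof applies with no condition on $\theta$. Otherwise, since $t<kc_*$, (BM$_k$) shows that $\sum_rH_L(r)^{-kc_*}$ converges over the rational points of a nonempty Zariski open set. By the Borel--Cantelli lemma, almost every point of $U$ then lies in $\BA_M(\psi_{c_*})$.
\end{proof}

\section{Quadratic points on surfaces and their consequences}\label{sec:surfaces}

Let $k=2$, so that $c_*=3/(2n)$, and let $n$ be large. Throughout this section we assume, for a contradiction, that
\begin{equation}\label{empty}
\BA_M(\psi_{c_*})=\emptyset.
\end{equation}
By Corollary \ref{cor:reduction}, $M$ has a critical model $(X,L,U)$. We use Lemma \ref{lem:shape} with $\eta=1/1000$.

A \emph{quadratic point} is a point $x\in U$ of degree exactly two over $\Q$; we write $\bar x$ for its conjugate. The good approximations to such a point will lie on a rational curve, in keeping with the principle studied in \cite{MR}. These curves take the place of those in Proposition \ref{prop:lines}. For the theorems of Mordell--Weil, Siegel, Roth and Hilbert used below, see \cite{Serre}.

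\begin{lemma}\label{lem:rational}
Over $\Q$, the surface $X$ is birational to a del Pezzo surface or to a conic bundle over $\PP^1$. In particular, it is geometrically rational.
\end{lemma}

\begin{proof}
A general $C\in|L|$ is a smooth irreducible curve, say of genus $g$, and
\[
h^0(C,L|_C)\ge n(n+1)/2>L^2/2+1.
\]
By Clifford's theorem, $L|_C$ is nonspecial. Riemann--Roch then gives $2g<L^2$, so $K_X\cdot L=2g-2-L^2<0$. By the classification of surfaces over a perfect field \cite[\S III.2]{Kollar}, $X$ is birational to a del Pezzo surface or to a conic bundle over a curve $B$.

Suppose that $B$ has positive genus. By the Mordell--Weil theorem, it has $(\log T)^{O(1)}$ rational points of height at most $T$. So almost every real point of $B$ is badly approximable for every positive exponent. Outside a proper closed subset, the map $X\dashrightarrow B$ is a submersion and raises heights at most to a fixed power. This contradicts \eqref{empty}. So $B$ has genus zero, and it has rational points.
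\end{proof}

\begin{lemma}\label{lem:quadratic}
There is a proper closed subset $Z\subset X$ such that every quadratic point $x\notin Z$ lies on a curve $C\cong\PP^1_\Q$ which is a component of a member of $|L|$ and satisfies
\[
L\cdot C\le4n/3,\qquad C^2\in\{0,1\}.
\]
\end{lemma}

\begin{proof}
Put $j=\lceil0.7n\rceil$. Since $j(j+1)<d+1$, some nonzero integral linear form $\sigma$ on $\PP^d$ vanishes on $X$ to order at least $j$ at $x$. Rational points $r$ near $x$ with $\sigma(r)\ne0$ then satisfy $\dist(x,r)^j\gg1/H(r)$. By \eqref{empty}, there are rational points $r_i\to x$ with $\dist(x,r_i)\le H(r_i)^{-3/(2n)}$. Since $j>2n/3$, infinitely many of them lie on one component $C$ of $\{\sigma=0\}$. This curve contains $x$ and is defined over $\Q$.

On the normalization of $C$, a subsequence converges to an algebraic point $b$ above $x$. Let $m$ be the multiplicity of that branch, so that $\dist(x,r_i)\asymp\dist(b,r_i)^m$. By Siegel's theorem, an algebraic point on a curve of positive genus admits no approximation at a power rate. So the normalization is $\PP^1_\Q$. Roth's theorem now gives
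\begin{equation}\label{roth}
L\cdot C\le4mn/3.
\end{equation}
By conjugation, $C$ also has a branch of multiplicity $m$ at $\bar x$. Write the normalization over $\C$ as $f:\PP^1\to X$, with these two branches at $0$ and $\infty$.

The components of members of $|L|$ have bounded degree. Hence the maps $f$ of this kind lie in finitely many smooth families, in each of which the multiplicity at $0$ is constant. By generic smoothness, we can choose $Z$ so that $f\mapsto f(0)$ is a submersion whenever $f(0)\notin Z$. For each tangent vector $v$ at $x$, there is then a section $\chi$ of $f^*T_X$ with $\chi(t)=v+O(t^m)$ in local coordinates.

The section $\chi\wedge df$ belongs to a line bundle of degree $-K_X\cdot C-2$. It vanishes to order at least $m-1$ at both $0$ and $\infty$. It is nonzero if $v$ is transverse to the branch. Writing $p_a$ for the arithmetic genus of $C$, we conclude that
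\begin{equation}\label{adjunction}
-K_X\cdot C\ge2m,\qquad p_a\ge m(m-1),\qquad C^2=-K_X\cdot C-2+2p_a\ge2m^2-2.
\end{equation}
On the other hand, \eqref{roth} and the Hodge index theorem give
\begin{equation}\label{hodge}
C^2\le(L\cdot C)^2/L^2\le1.79\,m^2.
\end{equation}

Suppose that $m\ge2$. If $C^2=2m^2-2$, then all of \eqref{adjunction} holds with equality. In particular, one blowup resolves the branch at $x$. So $f(t)=(t^m,\,t^{m+1}+\cdots)$ in suitable local coordinates. For $v=(1,0)$, the section $\chi\wedge df$ then has order exactly $m$ at $0$. This gives $-K_X\cdot C\ge2m+1$, a contradiction. Hence $C^2\ge2m^2-1$. With \eqref{adjunction} and \eqref{hodge}, this leaves only
\[
m=2,\qquad C^2=7,\qquad -K_X\cdot C=5.
\]

In this case Riemann--Roch gives $h^0(K_X+C)\ge2$. Let $F$ be the moving part of $|K_X+C|$. Then $F^2\ge0$ and $F\cdot C\le2$. Also $L\cdot F\ge0.999n$, by \eqref{seshadri}. The class $D=C-\frac34F$ has $D^2\ge4$ and $D\cdot C>0$. By the Hodge index theorem, $L\cdot D\ge2\sqrt{L^2}$. Therefore
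\[
L\cdot C\ge\tfrac{11}4\cdot0.999\,n>\tfrac83n,
\]
contrary to \eqref{roth}.

So $m=1$. Now \eqref{adjunction} and \eqref{hodge} give $2p_a\le C^2\le1$, which proves the lemma.
\end{proof}

Let $C$ be a smooth rational curve on a geometrically rational surface. Recall that if $C^2=0$, then $|C|$ is a base point free pencil. If $C^2=1$, then $|C|$ defines a birational morphism to $\PP^2$.

\begin{lemma}\label{lem:plane}
Some curve provided by Lemma \ref{lem:quadratic} has $C^2=1$.
\end{lemma}

\begin{proof}
Suppose not. These curves have bounded degree, so they are fibers of finitely many pencils $\pi_1,\dots,\pi_l:X\to\PP^1$, defined over $\Q$. Thus every quadratic point $x\notin Z$ lies on a smooth fiber of some $\pi_i$ which has rational points. In particular, $\pi_i(x)=\pi_i(\bar x)$ for that $i$.

\emph{There are quadratic points outside $Z$, so $l\ge1$.} On a smooth conic over $\Q$, the points of degree two are dense in the real locus. This settles the conic bundle case of Lemma \ref{lem:rational}. In the del Pezzo case, blow up general rational points until the degree is at most two. The surface is then a double cover of $\PP^2$ or of $\PP(1,1,2)$. By Hilbert's irreducibility theorem, the rational points of the base with irreducible fiber are dense in the real topology. Their preimages give the required points.

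\emph{The pairs $(x,\bar x)$ are Zariski dense in $X\times X$.} This is clear if $X$ is rational over $\Q$. Otherwise the generic fiber of $\pi_1$ is a conic with nonzero Brauer class. The class is not constant, since some smooth fiber has rational points. So it is ramified at some closed point of $\PP^1$. A ramified class takes a nonzero value at a $\Q_p$-point for some prime $p$ \cite[Th\'eor\`eme 2.1.1]{Harari}, and this value is locally constant.

By weak approximation, $\pi_1$ therefore has a smooth fiber over $\Q$ which meets $U\setminus Z$ and has no rational point. A quadratic point on this fiber, outside $Z$, must lie on a fiber of a different pencil, say $\pi_2$.

Take a general rational point $r\in U$, at which $\pi_1$ and $\pi_2$ are local coordinates. Put $K=\Q(\sqrt2)$. The $\pi_1$-fiber through $r$ is $\PP^1_\Q$. Its $K$-points $z$ give pairs $(z,\bar z)$ which are dense in the square of its real locus. For $z$ and $\bar z$ near $r$, the $\pi_2$-fiber through $z$ is $\PP^1_K$. Its $K$-points $x$ give pairs $(x,\bar x)$ which are dense in the product of the real $\pi_2$-fibers through $z$ and $\bar z$. So these pairs are dense in a neighborhood of $(r,r)$, as asserted.

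We can therefore choose a quadratic point $x\notin Z$ with $\pi_i(x)\ne\pi_i(\bar x)$ for all $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Let $C$ be as in Lemma \ref{lem:plane}, and let $X\to\PP^2$ be the corresponding birational morphism. On $\PP^2$, the map $\phi$ is given by forms with no common factor, of degree
\[
e=L\cdot C,\qquad n\le e\le4n/3.
\]
If $e=n$, then \eqref{codim} holds for large $n$, and Proposition \ref{prop:cantor} contradicts \eqref{empty}. Assume that $e>n$.

Choose coordinates so that $(1:0:0)$ is a general rational point, at which \eqref{seshadri} holds. On any line through this point, the common factor of the restricted forms has degree at most $e-0.999n$. This is at most $s:=\lfloor e/3\rfloor$. So the forms have contact at most $s$.

Consider the $\Q$-divisor $D=L-\frac n{10}C$. It satisfies $D\cdot C>0$ and
\[
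D^2\ge\Big(0.999^2-\frac4{15}+\frac1{100}\Big)n^2>(0.86n)^2.
\]
By Riemann--Roch, $D$ is big and $\vol(D)\ge D^2$. By \eqref{betavol}, $\beta(D)>\frac23\cdot0.86n$.

Work in a small square of $\R^2$ which is carried isomorphically into $U$, and on which $F_0R\ne0$. Let $x$ be an interior point satisfying the conclusion of Lemma \ref{lem:simplex} for $D$, with $b=\frac23\cdot0.86n$. By \eqref{empty}, for infinitely many dyadic $\rho\to0$ there is a rational point $r=\pp/q$ with
\[
\|x-r\|\asymp\rho,\qquad q^e/g(r)\asymp H_L(r)\ll\rho^{-2n/3}.
\]
For such $r$ we have $q^{n/10}\asymp H_L(r)/H_D(r)\ll\rho^{-\frac23\cdot0.14n}$. Hence
\begin{equation}\label{last}
q\ll\rho^{-14/15},\qquad g(r)\gg q^e\rho^{2n/3}.
\end{equation}

We count the solutions of \eqref{last} by Lemma \ref{lem:gcd}(ii), in dyadic ranges $q\asymp T$, with $G\asymp\max(1,T^e\rho^{2n/3})$. Since $1/s\ge3/e$, we have $T^3G^{-1/s}\ll\rho^{-2n/e}$. So the number of solutions is
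\[
\ll_\epsilon\rho^{-\epsilon}\big(\rho^{-28/15}+\rho^{-2n/e}\big).
\]
Both $28/15$ and $2n/e$ are less than $2$. The balls of radius $O(\rho)$ about these solutions therefore have finite total area, summed over all dyadic $\rho$. Yet almost every $x$ lies in infinitely many of them. This contradicts the Borel--Cantelli lemma.

So \eqref{empty} is false, and $\delta_M\le3/(2n)$. By Example \ref{ex:veronese}, this bound is attained.
\end{proof}

\end{document}
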